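# Exact values and asymptotics of the best constants in some non-commutative martingale inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the best constants in the non-commutative dual Doob and Stein inequalities are $1/\sin^2(\pi/2p)$ and $1/\sin(\pi/p)$ when $p\ge2$ is of the form $2^k$ or $3\cdot2^k$. For the other $p\ge2$ these formulas are correct to within 8% and 5% respectively, and they are asymptotically exact as $p\to\infty$. We also show that the best constant in the lower Burkholder–Gundy inequality is asymptotic to $p/\pi$.

## 1. Introduction

Junge and Xu [JX2] found that three constants of martingale theory grow, in the non-commutative setting, like the squares of their classical counterparts. Their theorem identifies these constants up to unspecified absolute factors. In this note we find the leading coefficient of all three, and we compute two of them exactly along two geometric progressions of exponents.

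Let $\mathcal M$ be a von Neumann algebra with a normal faithful finite trace $\tau$. Let $(\mathcal M_k)_{k\ge1}$ be an increasing filtration of von Neumann subalgebras, with trace preserving conditional expectations $\mathcal E_k$. For a finite martingale $x$ with differences $dx_k$ and for $p\ge2$, put
$$\|x\|_{\mathcal H^p}=\max\Big\{\Big\|\Big(\sum|dx_k|^2\Big)^{1/2}\Big\|_p,\ \Big\|\Big(\sum|dx_k^*|^2\Big)^{1/2}\Big\|_p\Big\}.$$
We consider the lower Burkholder–Gundy inequality and the Stein inequality of [PX], and the dual Doob inequality of [J]:
$$\|x\|_{\mathcal H^p}\le\alpha_p\|x\|_p,\qquad 2\le p<\infty,\tag{$BG_p$}$$
$$\Big\|\Big(\sum|\mathcal E_ka_k|^2\Big)^{1/2}\Big\|_p\le\gamma_p\Big\|\Big(\sum|a_k|^2\Big)^{1/2}\Big\|_p,\qquad 1<p<\infty,\tag{$S_p$}$$
$$\Big\|\sum\mathcal E_ka_k\Big\|_p\le\delta'_p\Big\|\sum a_k\Big\|_p,\qquad a_k\ge0,\quad 1\le p<\infty.\tag{$D'_p$}$$
Doob's inequality says that for each $a\ge0$ in $L^p(\mathcal M)$ there is $b$ with $\mathcal E_ka\le b$ for all $k$ and $\|b\|_p\le\delta_p\|a\|_p$. All constants are the smallest ones valid for every algebra and every filtration. If $p'$ is the conjugate index, then $\gamma_p=\gamma_{p'}$ by duality, and $\delta_{p'}=\delta'_p$ by [J]. We write $\approx$ for equivalence up to absolute factors, and $\sim$ when the ratio tends to $1$.

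The optimal orders are as follows.

**Theorem 1** ([JX2], with upper estimates from [R1]). *As $p\to\infty$, we have $\alpha_p\approx p$, $\gamma_p\approx p$ and $\delta'_p\approx p^2$.*

The order in the lower Burkholder–Gundy inequality as $p\to1$ was settled in [R2], and that in the upper Burkholder inequality recently in [JOWZ]. Much less is known about exact values. The closest result is due to Sukochev and Zhou.

**Theorem 2** ([SZ]). *For $1\le p\le2$ we have $\delta'_p=p$, as in the commutative case. Consequently $\gamma_p\le\sqrt{p/2}$ for $2\le p\le4$.*

Their proof uses the operator monotonicity of $t^{p-1}$, so it stops at $p=2$. The same obstruction is discussed in [GHR]. Sukochev and Zhou conjectured that $(D'_p)$ holds with the constant $p^2$ for $p>2$.

To state our main result, let
$$\mathbb D=\{2,3,4,6,8,12,16,24,\dots\}$$
be the set of integers $p\ge2$ of the form $2^k$ or $3\cdot2^k$.

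**Theorem 3.**

(i) *For every $p\in\mathbb D$,*
$$\delta'_p=\frac1{\sin^2(\pi/2p)},\qquad\gamma_p=\frac1{\sin(\pi/p)}.$$

(ii) *As $p\to\infty$ through all real values,*
$$\delta'_p\sim\frac{4p^2}{\pi^2},\qquad\gamma_p\sim\frac p\pi,\qquad\alpha_p\sim\frac p\pi.$$
*In particular, $(p-1)^2\delta_p\to4/\pi^2$ as $p\to1$.*

(iii) *We have $1\le\delta'_p\sin^2(\pi/2p)\le1.08$ for $2\le p<\infty$, and $1\le\gamma_p\sin(\pi/p)\le1.05$ for $1<p<\infty$.*

For instance, $\delta_{3/2}=4$ and $\delta_{4/3}=4+2\sqrt2$, while the commutative Doob constants are $3$ and $4$. The values of $\delta'_2$, $\gamma_2$ and $\gamma_4$ already follow from [SZ] and [JX2]. Part (iii) gives $\delta'_p\le0.54\,p^2$ for $p\ge2$, which proves the conjecture of [SZ].

We have not been able to decide whether (i) holds for every $p\ge2$; see the problem at the end. We do not improve the known estimates for martingale transforms or for the remaining Burkholder–Gundy constants.

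Our lower bounds come from the triangular projection $T$, as in [JX2]. The new point is that $T$ also gives matching upper bounds for an arbitrary filtration. We regard an adapted sequence as a row matrix $Q$, and observe that the triangular part of its Gram matrix $Q^*Q$ satisfies a hypothesis of the same kind as $Q$. This permits a passage from $p$ to $2p$ without loss, and from $p$ to $6p$ with a loss that vanishes asymptotically.

Doubling the exponent is an old device; see [Co], [GK] and, for non-commutative martingales, [PX] and [J]. Sharp constants for the non-commutative Hilbert transform and Riesz projection themselves are studied in [NR] and [L]. We do not use [L], and we claim no novelty for the auxiliary statements below that concern $T$ alone.

Section 2 sets up the matrix formulation. Section 3 proves Theorem 3 for $\delta'_p$ and $\gamma_p$, and Section 4 deals with $\alpha_p$. By density, it suffices throughout to treat bounded operators.

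## 2. Adapted matrices and triangular projection

Fix a finite filtration $\mathcal M_1\subset\dots\subset\mathcal M_n\subset\mathcal M$, with repetitions allowed. Let $\mathcal N=\mathcal M\otimes B(\ell_2^n)$, with the trace $\operatorname{Tr}=\tau\otimes\operatorname{tr}$, where $\operatorname{tr}$ is not normalized. Put $f_k=1\otimes e_{kk}$, $e_k=f_1+\dots+f_k$ and $e_0=0$. The triangular and diagonal projections are
$$TX=\sum_ke_kXf_k,\qquad\Delta X=\sum_kf_kXf_k.$$
The algebras $\mathcal N_k=e_k(\mathcal M_k\otimes B(\ell_2^n))e_k$ increase with $k$, and
$$E_k(X)=e_k(\mathcal E_k\otimes\mathrm{id})(X)e_k$$
is the (non-faithful) conditional expectation onto $\mathcal N_k$.

Let $\mathcal A$ be the algebra of upper triangular matrices whose $k$-th column has its entries in $\mathcal M_k$ for each $k$. Equivalently, $Q\in\mathcal A$ if and only if $Qe_k\in\mathcal N_k$ for all $k$. The space $\mathcal B=\mathcal A+\mathcal A^*$ consists of the matrices whose $(j,k)$ entry lies in $\mathcal M_{\max(j,k)}$. Inspection of the entries shows that, for $F,Q\in\mathcal A$,
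$$F^*Q\in\mathcal B,\qquad T(F^*Q)\in\mathcal A,\qquad F^*\mathcal BF\subset\mathcal B.\tag1$$
Thus $\mathcal A$ is semi-Dirichlet in the sense of [DK].

The orthogonal projection of $L^2(\mathcal N)$ onto the closure of $\mathcal A$ is
$$\Pi C=\sum_kE_k(Cf_k).$$
For the constant filtration $\mathcal M_k=\mathcal M$ we have $\Pi=T$.

Let $Q\in\mathcal A$ and $C\in\mathcal N$. We call $(Q,C)$ a *strong pair* if
$$Qf_kQ^*\le E_k(Cf_kC^*)\quad\text{for all }k,$$
and a *weak pair* if
$$E_k\big(Q(1-e_{k-1})Q^*\big)\le E_k(CC^*)\quad\text{for all }k.$$
The second condition is modelled on Garsia's lemma [G]. A strong pair is weak: sum its defining inequalities from $k$ to $n$ and apply $E_k$. By the Kadison–Schwarz inequality, $(\Pi C,C)$ is a strong pair.

For $q\ge2$, let $s_q$ and $w_q$ be the best constants $c$ in $\|Q\|_q\le c\|C\|_q$ for strong and for weak pairs. Let $\rho_q$ be the best bound for $\Pi$ on $L^q(\mathcal N)$. All three are taken over all $\mathcal M$, all $n$ and all filtrations. Then $\rho_q\le s_q\le w_q$.

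**Lemma 4.** *Let $2\le q<\infty$. Then*
$$\frac1{\sin(\pi/q)}\le\gamma_q\le(\delta'_{q/2})^{1/2}\le s_q,\qquad\gamma_q\le\rho_q,\qquad\alpha_q\ge\frac1{\sin(\pi/q)}.$$

*Proof.* Taking adjoints, we may use the row form of $(S_q)$. Write $\operatorname{row}(a_k)=\sum_ka_k\otimes e_{1k}$. Then $\Pi\operatorname{row}(a_k)=\operatorname{row}(\mathcal E_ka_k)$, so $\gamma_q\le\rho_q$. If $a_k\ge0$, then $\operatorname{row}((\mathcal E_ka_k)^{1/2})$ and $\operatorname{row}(a_k^{1/2})$ form a strong pair, so $\delta'_{q/2}\le s_q^2$. The Kadison–Schwarz inequality gives $\gamma_q^2\le\delta'_{q/2}$.

For the lower bounds we follow [JX2]. The Riesz projection has norm $1/\sin(\pi/q)$ on $L^q(\mathbb T)$, by [HV]. By transference to Toeplitz matrices (see [NR]), the norm $t_q$ of $T$ on the Schatten class $S^q$ is at least this number.

Filter $B(\ell_2^n)$ by the algebras generated by the upper left $k\times k$ corner and the diagonal matrices. For a scalar matrix $C$, put $a_k=Ce_{k1}$. Then
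$$\sum a_ka_k^*=CC^*,\qquad\sum(\mathcal E_ka_k)(\mathcal E_ka_k)^*=(TC)(TC)^*.$$
Hence $\gamma_q\ge t_q$.

Next let $x_k=\mathcal E_kC$ and $X=TC-\Delta C$. For $k\ge2$ we have $dx_kf_k=Xf_k$, so $\sum dx_kdx_k^*\ge XX^*$. Thus $\|X\|_q\le\alpha_q\|C\|_q$. Bordering $C$ with a zero first column and a zero last row turns $TC$ into the strictly upper triangular part. Hence $\alpha_q\ge t_q$. ∎

The following observation is the basis of our method.

**Lemma 5.** *Let $(Q,C)$ be a strong (resp. weak) pair and let $F\in\mathcal A$. Then $(T(F^*Q),F^*C)$ is a strong (resp. weak) pair.*

*Proof.* By (1), $P=T(F^*Q)$ belongs to $\mathcal A$. Put $F_k=Fe_k\in\mathcal N_k$. Then
$$E_k(F^*XF)=F_k^*E_k(X)F_k\qquad(X\in\mathcal N).$$
Moreover,
$$Pf_k=F_k^*Qf_k,\qquad e_kP(1-e_{k-1})=F_k^*Q(1-e_{k-1}).$$
So the $k$-th inequality for $(P,F^*C)$ is the $k$-th inequality for $(Q,C)$, multiplied by $F_k^*$ on the left and by $F_k$ on the right. ∎

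Diagonal terms will be removed by slowing down the filtration.

**Lemma 6.** *For each strong (resp. weak) pair $(Q,C)$ there are strong (resp. weak) pairs $(Q_m,C_m)$, $m\ge1$, with the same $L^q$-norms for all $q$ and with the following property. If $X_m$ is obtained from $Q_m^*Q_m$ by a fixed sequence of products, adjoints and applications of $T$, then $\|\Delta X_m\|_r\to0$ as $m\to\infty$, for every $r>1$.*

*Proof.* Order the basis of $\ell_2^n\otimes\ell_2^m$ lexicographically and put $\mathcal M_{(k,i)}=\mathcal M_k$. With $(\varepsilon_i)$ the basis of $\ell_2^m$, define isometries
$$V_1\xi=\xi\otimes\varepsilon_1,\qquad V_2\xi=m^{-1/2}\,\xi\otimes(\varepsilon_1+\dots+\varepsilon_m).$$
Let $Q_m=V_1QV_2^*$ and $C_m=V_1CV_2^*$. Then $Q_m$ lies in the new algebra $\mathcal A$, and the norms are unchanged. The pair inequalities follow from
$$V_2^*f_{(k,i)}V_2=f_k/m,\qquad E_{(k,i)}(V_1XV_1^*)=V_1E_k(X)V_1^*.$$
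The entries of $Q_m^*Q_m=V_2Q^*QV_2^*$ are uniformly $O(1/m)$ in operator norm. The matrices have size $nm$, so this property is preserved by products, adjoints and $T$. Hence $\|\Delta X_m\|_r=O(m^{1/r-1})$. ∎

We shall use the following cubic estimate twice. Let $U\ge0$ be in $L^3(\mathcal N)$, and put
$$Z(U)=2TU-\Delta U.$$
Then $Z=Z(U)$ is upper triangular, and $Z=U+iJ$ with $J$ self-adjoint. Since $\operatorname{Tr}Z^3=\operatorname{Tr}(\Delta U)^3\ge0$, taking real parts gives
$$\operatorname{Tr}UJ^2\le\tfrac13\operatorname{Tr}U^3,\qquad\operatorname{Tr}UZ^*Z=\operatorname{Tr}U^3+\operatorname{Tr}UJ^2\le\tfrac43\operatorname{Tr}U^3.\tag2$$

For $r\ge2$, let $c_r\le2$ be the best constant such that
$$\|X+X^*\|_r\le c_r\|X\|_r$$
for all $\mathcal N$ and all strictly upper triangular $X\in\mathcal N$. For scalar analytic functions the corresponding constant is $2\cos(\pi/2r)$, by a theorem of Verbitsky [V]. We need only the following facts.

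**Lemma 7.** *We have $c_2\le\sqrt2$, $c_3\le\sqrt3$ and $c_{2r}^2\le2+c_r$. Moreover, $\limsup_{r\downarrow2}c_r\le\sqrt2$.*

*Proof.* The bound for $c_2$ is orthogonality. The recursion follows, as in Cotlar's argument, from
$$(X+X^*)^2=(X^2+X^{*2})+XX^*+X^*X.$$

The map $(X,Y)\mapsto TX+Y-TY$ from $L^r\oplus_rL^r$ to $L^r$ is a contraction for $r=2$. For $r=4$ it is bounded by an absolute constant $A$. This is classical, and it also follows from Lemma 9(i), whose proof does not use the present lemma. Interpolating and evaluating at $(X,X^*)$, we get $c_r\le2^{1/r}A^{2-4/r}$ for $2\le r\le4$. This proves the last assertion.

It remains to bound $c_3$. Write $X=H+iK$ with $H,K$ self-adjoint. Let $U=H_+$ and $Z=Z(U)=U+iJ$. The real part of the identity $\operatorname{Tr}Z^2X=0$ gives
$$\operatorname{Tr}U(JK+KJ)=\operatorname{Tr}(U^2-J^2)H\ge\operatorname{Tr}U^3-\operatorname{Tr}UJ^2.$$
Since $\operatorname{Tr}U(K-J)^2\ge0$, we deduce from (2) that
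$$\operatorname{Tr}UK^2\ge\operatorname{Tr}U^3-2\operatorname{Tr}UJ^2\ge\tfrac13\operatorname{Tr}U^3.$$
Add to this the same inequality for $-X$. As $|H|$ commutes with $H$, we obtain
$$\tfrac43\|H\|_3^3\le\operatorname{Tr}|H|(H^2+K^2)=\operatorname{Tr}|H|X^*X\le\|H\|_3\|X\|_3^2.$$
Thus $\|2H\|_3\le\sqrt3\|X\|_3$. ∎

## 3. Proof of Theorem 3 for the Doob and Stein inequalities

We begin with the exponent $3$. The difficulty is that $|Q|$ need not belong to $\mathcal B$, although $Q^*Q$ does. We replace it by the nearest positive element of the closure of $\mathcal B$.

**Lemma 8.** $\rho_3\le2/\sqrt3$.

*Proof.* Let $C\in\mathcal N$, $Q=\Pi C$ and $S=|Q|$. Let $\mathcal K$ be the closed convex cone of positive elements in the $L^2$-closure of $\mathcal B$. Let $U$ be the point of $\mathcal K$ nearest to $S$ in $L^2(\mathcal N)$. Then
$$\operatorname{Tr}(S-U)U=0,\qquad\operatorname{Tr}(S-U)\Psi\le0\quad(\Psi\in\mathcal K).\tag3$$
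By (1) we may take $\Psi=(1+tF)^*U(1+tF)$ with $F\in\mathcal A$ and $t\in\mathbb R$. The term of first order in $t$ must vanish, so
$$\operatorname{Re}\operatorname{Tr}SUF=\operatorname{Tr}(U^2\operatorname{Re}F)\qquad(F\in\mathcal A).\tag4$$

Put $Z=Z(U)$, an element of the $L^2$-closure of $\mathcal A$. We first check that $U\in L^3$. Since $\operatorname{Re}Z\ge0$, the operator $R_\epsilon=(1+\epsilon Z)^{-1}$ is a contraction for every $\epsilon>0$. It belongs to $\mathcal A$, because $R_\epsilon e_k$ is the inverse of $e_k(1+\epsilon Z)e_k$, which is affiliated with $\mathcal N_k$. Hence
$$Z_\epsilon=R_\epsilon Z=(1-R_\epsilon)/\epsilon$$
belongs to $\mathcal A$ and has positive real part. Also $\|1-R_\epsilon\|_2\le\epsilon\|Z\|_2$, so $R_\epsilon\to1$ strongly and $Z_\epsilon\to Z$ in $L^2$. By (4), for $\lambda>0$,
$$\operatorname{Tr}\big(\min(U,\lambda)^2\operatorname{Re}Z_\epsilon\big)\le\|S\|_\infty\|U\|_2\|Z\|_2.$$
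Letting $\epsilon\to0$ and then $\lambda\to\infty$, we get $U\in L^3$. Consequently $Z\in L^3$, and $Z_\epsilon\to Z$ in $L^3$.

Now use (4) with $F=Z_\epsilon$, and use (3) with $\Psi=Z_\epsilon^*Z_\epsilon$ and with $\Psi=S^2=Q^*Q$. Passing to the limit and applying (2), we find
$$\operatorname{Re}\operatorname{Tr}SUZ=\operatorname{Tr}U^3,\qquad\operatorname{Tr}SZ^*Z\le\tfrac43\operatorname{Tr}U^3,\qquad\operatorname{Tr}S^3\le\operatorname{Tr}S^2U.$$
Since $Z+Z^*=2U$, we have
$$ZZ^*=4U^2-2(UZ+Z^*U)+Z^*Z.$$
Therefore, by the inequalities of Hölder and Young,
$$\|S^{1/2}Z\|_2^2=\operatorname{Tr}SZZ^*\le4\operatorname{Tr}SU^2-\tfrac83\operatorname{Tr}U^3\le\tfrac43\operatorname{Tr}S^3.$$
It follows that
$$\|QZ\|_{3/2}=\|SZ\|_{3/2}\le\|S^{1/2}\|_6\|S^{1/2}Z\|_2\le\tfrac2{\sqrt3}\|Q\|_3^2.$$
Finally, $QZ$ lies in the closure of $\mathcal A$, so it is orthogonal to $C-Q$. Thus
$$\|Q\|_3^3\le\operatorname{Tr}S^2U=\operatorname{Re}\operatorname{Tr}(QZ)^*Q=\operatorname{Re}\operatorname{Tr}(QZ)^*C\le\tfrac2{\sqrt3}\|Q\|_3^2\|C\|_3.$$
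This proves the lemma. ∎

**Lemma 9.**

(i) *$w_q\le\sqrt{q/2}$ for $2\le q\le4$.*

(ii) *$s_6\le2$.*

(iii) *$w_{2r}\le c_rw_r$ and $s_{2r}\le c_rs_r$ for $r\ge2$.*

*Proof.* Put $B_k=Qe_kQ^*\in\mathcal N_k$. For $p>1$, the convexity of $B\mapsto\operatorname{Tr}B^p$ gives
$$\|Q\|_{2p}^{2p}=\sum_k\big(\operatorname{Tr}B_k^p-\operatorname{Tr}B_{k-1}^p\big)\le p\sum_k\operatorname{Tr}B_k^{p-1}Qf_kQ^*.\tag5$$

(i) This is the argument of [SZ], which refines one in [JX1]. Let $q=2p$ with $1<p\le2$. By operator monotonicity, $H_k=B_k^{p-1}-B_{k-1}^{p-1}$ is a positive element of $\mathcal N_k$. For a weak pair, the last sum in (5) equals
$$\sum_k\operatorname{Tr}H_kQ(1-e_{k-1})Q^*\le\sum_k\operatorname{Tr}H_kCC^*=\operatorname{Tr}B_n^{p-1}CC^*\le\|Q\|_q^{q-2}\|C\|_q^2.$$
Hence $\|Q\|_q^2\le p\|C\|_q^2$. The case $q=2$ follows by continuity.

(ii) For a strong pair, $\operatorname{Tr}B_k^2Qf_kQ^*\le\|B_kCf_k\|_2^2$. Also $B_kCf_k=Q\,T(Q^*C)f_k$. Use (5) with $p=3$, and Lemma 8 for the constant filtration:
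$$\|Q\|_6^6\le3\|Q\,T(Q^*C)\|_2^2\le3\|Q\|_6^2\cdot\tfrac43\|Q^*C\|_3^2\le4\|Q\|_6^4\|C\|_6^2.$$

(iii) Let $(Q,C)$ be a weak pair and put $G=Q^*Q$. Then $G=X+X^*+\Delta G$ with $X=TG-\Delta G$. By Lemma 5, $(TG,Q^*C)$ is a weak pair. Hence
$$\|Q\|_{2r}^2=\|G\|_r\le c_r\|TG\|_r+3\|\Delta G\|_r\le c_rw_r\|Q\|_{2r}\|C\|_{2r}+3\|\Delta G\|_r.$$
Lemma 6 removes the last term. The proof for strong pairs is the same. ∎

*Proof of Theorem 3(i).* Suppose that $c_r\le2\cos\varphi$ with $0<\varphi\le\pi/4$. Lemma 7 gives $c_{2^jr}\le2\cos(\varphi/2^j)$ for all $j\ge0$. By Lemma 9(iii),
$$w_{2^kr}\le w_r\prod_{j=0}^{k-1}2\cos(\varphi/2^j)=w_r\,\frac{\sin2\varphi}{\sin(2\varphi/2^k)},\tag6$$
and the same holds with $s$ in place of $w$.

Apply this to $s$ twice: first with $r=2$, $\varphi=\pi/4$ and $s_2\le1$, then with $r=6$, $\varphi=\pi/12$ and $s_6\le2$. The second choice is allowed because $c_6^2\le2+\sqrt3$. We obtain
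$$s_q\le\frac1{\sin(\pi/q)}\qquad(q\in\mathbb D,\ q\ne3).$$
Lemma 4 now gives all the stated values except $\gamma_3$. That value follows from Lemmas 4 and 8. ∎

*Proof of Theorem 3(iii).* The lower bounds are in Lemma 4. By complex interpolation, $\log\gamma_{1/x}$ is convex in $x$. We check that $\log\delta'_{1/(2x)}$ is convex on $(0,1/2)$ as well.

For finite sequences $a=(a_k)$, $\tilde a=(\tilde a_k)$ and elements $b,\tilde b$ of $\mathcal M$, put
$$\Lambda(a,b;\tilde a,\tilde b)=\sum_k\tau\big(\tilde b^*\mathcal E_k(\tilde a_k^*a_k)b\big).$$
By complete positivity this is a positive sesquilinear form in $a\otimes b$ and $\tilde a\otimes\tilde b$. Write $|a|=(\sum a_k^*a_k)^{1/2}$. If $1/q+1/r=1/2$, then $\delta'_{q/2}$ is the supremum of $\Lambda(a,b;a,b)$ over $\||a|\|_q\le1$, $\|b\|_r\le1$, $b\ge0$, and over all filtrations.

For such $a$ and $b$, let $a_k=u_k|a|$ be the polar decomposition of the column $a$. Put $a_k(z)=u_k|a|^{qz}$ and $b(z)=b^{r(1/2-z)}$. The function
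$$z\mapsto\Lambda\big(a(z),b(z);a(\bar z),b(\bar z)\big)$$
is bounded and analytic for $0<\operatorname{Re}z<1/2$. By the Cauchy–Schwarz inequality its modulus is at most $\delta'_{1/(2\operatorname{Re}z)}$. The three lines theorem gives the convexity.

Now let $\ell(x)=-\log\sin\pi x$, so that $\ell''(x)=\pi^2/\sin^2\pi x$. Let $x_0<x_1$ be the reciprocals of two consecutive elements of $\mathbb D$. Then $x_1-x_0\le x_0/2$. A convex function that agrees with $\ell$ at $x_0$ and $x_1$ exceeds $\ell$ on $[x_0,x_1]$ by at most
$$\frac{(x_1-x_0)^2}8\,\ell''(x_0)\le\frac1{32}\Big(\frac{\pi x_0}{\sin\pi x_0}\Big)^2.$$
For $\log\gamma_{1/x}$ we have $x_0\le1/3$, and the bound is less than $0.046$. For $\frac12\log\delta'_{1/(2x)}$ on $(0,1/4]$ we have $x_0\le1/6$, and the bound is less than $0.035$. Since $e^{0.046}<1.05$, $e^{0.07}<1.08$ and $\gamma_p=\gamma_{p'}$, the proof is complete. ∎

Interpolation loses a fixed factor between consecutive elements of $\mathbb D$, so it cannot give (ii). We need a second way of changing the exponent. It rests on the following reverse Hölder inequality.

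**Lemma 10.** *Let $r>4$ and $H,X,Y\in\mathcal N$. Suppose that $H\ge0$, $\|H\|_r=1$, $\operatorname{Re}X\ge H$ and $\operatorname{Re}Y\ge\frac12X^*X$. Then $\|X\|_r\ge1$ and*
$$\|X^*Y\|_{r/3}\ge\tfrac12-\|Y\|_{r/2}\big(\|X\|_r^2-1\big)^{1/2}.$$

*Proof.* Put $\xi=H^{r/2}$, $\eta=XH^{r/2-1}$ and $\zeta=YH^{r/2-2}$. By Hölder's inequality,
$$\|\xi\|_2=1,\qquad\|\eta\|_2\le\|X\|_r,\qquad\|\zeta\|_2\le\|Y\|_{r/2}.$$
We have $\operatorname{Re}\operatorname{Tr}\xi\eta=\operatorname{Re}\operatorname{Tr}XH^{r-1}\ge1$. Hence $\|\eta\|_2\ge1$ and $\|\eta-\xi\|_2^2\le\|X\|_r^2-1$. Next,
$$\operatorname{Re}\operatorname{Tr}\xi\zeta=\operatorname{Re}\operatorname{Tr}YH^{r-2}\ge\tfrac12\|\eta\|_2^2\ge\tfrac12.$$
Therefore
$$\|X^*Y\|_{r/3}\ge\operatorname{Re}\operatorname{Tr}X^*YH^{r-3}=\operatorname{Re}\operatorname{Tr}\eta^*\zeta\ge\tfrac12-\|\eta-\xi\|_2\|\zeta\|_2,$$
which gives the assertion. ∎

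**Lemma 11.** *$w_q/q\to1/\pi$ as $q\to\infty$.*

*Proof.* Lemma 4 gives $\liminf w_q/q\ge1/\pi$. Put $L=\limsup w_q/q$. This is finite by Lemma 9, because $c_r\le2$. Call a sequence $q_\nu\to\infty$ *extremal* if $w_{q_\nu}/q_\nu\to L$.

We claim that if $(q_\nu)$ is extremal, then so is $(q_\nu/6)$. Write $q=q_\nu$. Choose weak pairs $(Q,C)$, depending on $\nu$, with $\|Q\|_q=\sqrt2$ and such that $\sigma=\|Q\|_q\|C\|_q$ satisfies $q\sigma\to2/L$. Put
$$H=\tfrac12Q^*Q,\qquad X=T(Q^*Q),\qquad Y=T(X^*X),\qquad C_1=Q^*C.$$
Then $\|C_1\|_{q/2}\le\sigma$. By Lemma 6 we may assume that $\|\Delta(X^*Y)\|_{q/6}\le1/q$. For $G\ge0$ we have $2\operatorname{Re}TG=G+\Delta G\ge G$. So $H,X,Y$ satisfy the hypotheses of Lemma 10 with $r=q/2$.

By Lemma 5, the following are weak pairs:
$$(X,C_1),\qquad(Y,X^*C_1),\qquad(T(X^*Y),X^{*2}C_1),\qquad(T(Y^*X),Y^*C_1).$$
Let $u=\|X\|_{q/2}$ and $v=\|Y\|_{q/4}$. The first two pairs and the definition of $L$ give
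$$1\le u\le w_{q/2}\,\sigma\le1+o(1),\qquad v\le w_{q/4}\,u\sigma\le\tfrac12+o(1).$$
Thus Lemma 10 yields $\|X^*Y\|_{q/6}\ge\frac12-o(1)$.

On the other hand,
$$X^*Y=T(X^*Y)+\big(T(Y^*X)\big)^*-\Delta(X^*Y).$$
So the last two pairs give
$$\|X^*Y\|_{q/6}\le w_{q/6}(u^2+v)\sigma+\frac1q\le\frac{3+o(1)}{Lq}\,w_{q/6}+\frac1q.$$
Comparing the two estimates, we get $w_{q/6}\ge(L-o(1))\,q/6$. This proves the claim.

Fix $0<\varphi<\pi/4$. By Lemma 7 there is $r_0\in(2,4)$ such that $c_r\le2\cos\varphi$ for $2\le r\le r_0$. For these $r$, (6) and Lemma 9(i) give
$$\frac{w_{2^kr}}{2^kr}\le\frac1{2^{k+1}\sin(2\varphi/2^k)},\tag7$$
and the right side tends to $1/(4\varphi)$ as $k\to\infty$.

Take an extremal sequence such that $\log_2q_\nu$ converges modulo $1$. Since $\log_26$ is irrational, there is $j\ge0$ such that the limit of $\log_2(q_\nu/6^j)$ modulo $1$ lies in $(0,\log_2(r_0/2))$. For large $\nu$ we then have $q_\nu/6^j=2^{k_\nu}r_\nu$ with $r_\nu\in[2,r_0]$ and $k_\nu\to\infty$. By the claim this sequence is extremal, so (7) gives $L\le1/(4\varphi)$. It remains to let $\varphi\to\pi/4$. ∎

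Lemmas 4 and 11 prove Theorem 3(ii) for $\delta'_p$ and $\gamma_p$.

## 4. Square functions

Weak pairs also control the conditioned square function. Let $(x_k)_{k\le n+1}$ be a martingale with last term $x$, and put $y_k=dx_kdx_k^*$. Then
$$\mathcal E_k\Big(\sum_{j=k}^n\mathcal E_jy_{j+1}\Big)=\mathcal E_k(xx^*)-x_kx_k^*\le\mathcal E_k(xx^*).$$
So $\operatorname{row}((\mathcal E_ky_{k+1})^{1/2})$ and $x\otimes e_{11}$ form a weak pair. Hence
$$\Big\|\sum_{k\ge2}\mathcal E_{k-1}y_k\Big\|_{p/2}\le w_p^2\|x\|_p^2.\tag8$$

To remove the conditional expectations we need a Rosenthal inequality whose leading constant is close to $1$. For independent random matrices such an inequality appears in [CGT]. Subtracting a multiple of the compensator inside a trace function, as we do below, is familiar from matrix concentration inequalities (see [T]).

**Lemma 12.** *Let $r\ge3$ and $0<\epsilon\le1$. For every finite sequence of positive elements $y_k\in\mathcal M_k$, $k\ge2$,*
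$$\Big\|\sum y_k\Big\|_r\le e^\epsilon\Big\|\sum\mathcal E_{k-1}y_k\Big\|_r+\frac r\epsilon\Big(\sum\|y_k\|_r^r\Big)^{1/r}.$$

*Proof.* Let $\phi(t)=t_+^r$. We first show that, for self-adjoint $a$ and positive $y$ in $\mathcal M$,
$$\tau\phi(a+y)\le\tau\phi(a)+e^\epsilon\tau\big(\phi'(a)y\big)+(r/\epsilon)^r\tau(y^r).\tag9$$
Since $\tau\circ\phi$ is monotone, we may replace $a$ by $a_+$. So assume that $a\ge0$.

Put $a_t=a+ty$, $g(t)=\tau(a_t^{r-1}y)$ and $\mu=\tau(y^r)$. The function $\lambda^{r-2}$ is convex, so for $\lambda,\lambda'\ge0$
$$\frac{\lambda^{r-1}-\lambda'^{\,r-1}}{\lambda-\lambda'}\le(r-1)\,\frac{\lambda^{r-2}+\lambda'^{\,r-2}}2.$$
The derivative $g'(t)$ is the integral of the left side against the positive measure $\tau(\chi(d\lambda)\,y\,\chi(d\lambda')\,y)$, where $\chi$ is the spectral measure of $a_t$. Hence
$$g'(t)\le(r-1)\,\tau(a_t^{r-2}y^2)\le(r-1)\,g(t)^{\frac{r-2}{r-1}}\mu^{\frac1{r-1}}.$$
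The last step is Hölder's inequality for the positive measure $\tau(\chi(d\lambda)\chi_y(d\lambda'))$, where $\chi_y$ is the spectral measure of $y$.

Integrating this differential inequality and using convexity, we get for $0\le t\le1$
$$g(t)\le\big(g(0)^{\frac1{r-1}}+\mu^{\frac1{r-1}}\big)^{r-1}\le(1-\epsilon/r)^{2-r}g(0)+(r/\epsilon)^{r-2}\mu.$$
Now $(1-\epsilon/r)^{2-r}\le e^\epsilon$ and $\frac d{dt}\tau(a_t^r)=rg(t)$. This gives (9).

Put $z_k=e^\epsilon\mathcal E_{k-1}y_k$ and $b_k=\sum_{2\le j\le k}(y_j-z_j)$, with $b_1=0$. Apply (9) to $y=y_k$ and $a=b_{k-1}-z_k$. Since $a\in\mathcal M_{k-1}$, we have $e^\epsilon\tau(\phi'(a)y_k)=\tau(\phi'(a)z_k)$. By the convexity of $\tau\circ\phi$,
$$\tau\phi(a)+\tau(\phi'(a)z_k)\le\tau\phi(b_{k-1}).$$
Therefore
$$\tau\phi(b_k)\le\tau\phi(b_{k-1})+(r/\epsilon)^r\tau(y_k^r).$$
If $b$ denotes the last $b_k$, summation gives $\|b_+\|_r\le(r/\epsilon)(\sum\|y_k\|_r^r)^{1/r}$. The lemma follows, because $0\le\sum y_k\le b_++\sum z_k$. ∎

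*End of the proof of Theorem 3.* Let $p\ge6$ and $\|x\|_p=1$. Interpolation between $2$ and $\infty$ gives $(\sum\|dx_k\|_p^p)^{1/p}\le2$. Also $\|dx_1\|_p\le1$. By (8) and Lemma 12 with $r=p/2$,
$$\Big\|\sum_{k\ge1}dx_kdx_k^*\Big\|_{p/2}\le1+e^\epsilon w_p^2+\frac{2p}\epsilon.$$
The same holds for $x^*$. Taking $\epsilon=p^{-1/2}$, we get
$$\alpha_p^2\le w_p^2+O(p^{3/2}).$$
Together with Lemmas 4 and 11, this shows that $\alpha_p\sim p/\pi$. ∎

**Problem.** Is $\delta'_p=1/\sin^2(\pi/2p)$ for every $p\ge2$, and is $\gamma_p=1/\sin(\pi/p)$ for every $1<p<\infty$? In view of Theorem 2, a positive answer to the first question would determine the non-commutative Doob constant for all exponents.
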